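# Making quantum gate noise exactly learnable via one extra energy level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unknown state preparation and measurement (SPAM) errors leave an $n$-qubit processor with $2^n-1$ gauge parameters, which make part of its gate noise unlearnable. Chen et al. showed that control of a third level narrows the allowed range of these parameters. We show that, in the same noise model, it eliminates all but at most one of them. If the entangling gates connect the device and do not leak, every Pauli fidelity is exactly learnable, even with correlated SPAM noise on all levels. The surviving parameter affects no Pauli fidelity, and for local SPAM errors its range is exponentially small in $n$. We give an explicit estimator whose bias under leakage is linear in the leakage probability, and we show that this dependence is optimal. For SPAM alone, we replace the known first-order design of up to $2d^n$ circuits by an exact design of $d^n+1$ circuits, which is the minimum for $d\ge3$.

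## Introduction

Diagnosing a quantum processor means assigning each error to the component that caused it. Gauge freedom obstructs this task, because different noise models can predict identical data [1]. For qubits with perfect single-qubit gates, the obstruction is well understood for Pauli noise [2,3] and, more recently, for general channels and Lindbladians [4,5]. With CZ gates on a connected graph, $2^n-2$ parameters of the gate noise are unlearnable [2].

Existing remedies rely on additional resources or assumptions. Noiseless entangling gates separate preparation errors from readout errors [6], leaving one gauge parameter when arbitrary correlations are allowed [7]. Malekakhlagh et al. fix the gauge through a symmetry that holds to first order for certain noise mechanisms [8], and Cheng et al. use mid-circuit measurements [9]. Haupt et al. use a third level whose initial population is assumed negligible [10].

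The closest work is that of Chen, Hashim, Goss, Seif, Siddiqi and Jiang [11], who assume perfect single-qudit control and allow every level to be populated. They find $2^n-1$ gauge parameters to first order and bound them by positivity. The remaining ambiguity is set by the smallest initial population and the smallest readout confusion probability, and it carries over to their estimates of gate noise.

Here we remove that ambiguity from the gate noise. Ref. [11] models entangling gates as channels on the qubit subspace. We show that this property is violated by every gauge transformation except global depolarization. Noisy, leakage-free gates therefore reduce the gauge as far as the noiseless gates of Ref. [7] do. The argument needs no empty level, no symmetry of the noise and no perturbative expansion.

We then give an estimator with bounds on its sample cost and on its bias under leakage and imperfect control. Along the way, we make the SPAM result of Ref. [11] exact and close the gap between its upper and lower bounds on the number of circuits. All results are analytical. Proofs are in the Supplemental Materials (SM).

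## Two-qutrit gate characterization

The mechanism is already visible for one CZ gate. Embed the Pauli operators in a qutrit so that they vanish on $|2\rangle$. The qubit identity then becomes a projector $Q$. We use the three diagonal operators

$$Z=\mathrm{diag}(1,-1,0),\qquad Q=\mathrm{diag}(1,1,0),\qquad T=\mathrm{diag}(1,1,-2).$$

Say that a product operator has *pattern* $A$ if its factors are traceless on the qudits in $A$ and equal the full identity $I$ elsewhere. Let $W$ and $O$ be Hermitian products with patterns $A$ and $B$. Random single-qudit gates before and after a channel $\mathcal C$ give an unbiased estimate of

$$F_{\mathcal C}(O|W)=\lambda^S_A\,\lambda^M_B\,\frac{\mathrm{Tr}[O\,\mathcal C(W)]}{\|W\|_1}.\tag{1}$$

The SPAM factors $\lambda^S_A$ and $\lambda^M_B$ depend only on the patterns (Lemma S1). This is a qudit version of standard twirling and character-weighting methods [12,13].

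A CZ gate with Pauli noise satisfies $\widetilde{\mathcal G}(X\otimes Z)=\lambda_{XZ}\,X\otimes Q$. A qubit experiment reads this output with $X\otimes I$. The pattern then changes from $\{1,2\}$ to $\{1\}$, and the SPAM factors cannot be divided out.

On a qutrit we can measure $X\otimes T$ instead. Since $TQ=Q$, its expectation value is the same. Since $T$ is traceless, its pattern is still $\{1,2\}$. Hence

$$\lambda_{XZ}=\frac{F_{\widetilde{\mathcal G}}(XT|XZ)}{F_{\rm id}(XZ|XZ)},\qquad
\lambda_{XI}=\frac{F_{\widetilde{\mathcal G}^2}(XZ|XZ)}{F_{\widetilde{\mathcal G}}(XT|XZ)}.\tag{2}$$

Both fidelities are unlearnable with qubits [2], and Ref. [11] confines them to intervals. Equation (2) gives them exactly, whatever the initial population of $|2\rangle$, provided the denominators are nonzero.

The substitution also tolerates a common form of leakage. Suppose only that $\widetilde{\mathcal G}$ never takes a qubit-subspace state to $|12\rangle$ or $|21\rangle$. This covers every process that does not increase the excitation number, including relaxation, dephasing and the exchange $|11\rangle\leftrightarrow|02\rangle$ used in transmon CZ gates.

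By positivity, the $|12\rangle$ row and column of $\widetilde{\mathcal G}(X\otimes Z)$ then vanish, so this operator is orthogonal to $X\otimes|2\rangle\langle2|$. The first formula in Eq. (2) remains exact, and

$$\frac{F_{\widetilde{\mathcal G}}(XT|XZ)}{F_{\widetilde{\mathcal G}}(XI|XZ)}=\frac{\lambda^M_{\{1,2\}}}{\lambda^M_{\{1\}}}.$$

Exchanging the qutrits gives $\lambda^M_{\{1,2\}}/\lambda^M_{\{2\}}$. Together with the depth-zero products $\lambda^S_A\lambda^M_A$, these two ratios determine the prefactor of Eq. (1) for all nonempty $A$ and $B$.

## Multi-qudit SPAM characterization

A *model* of $n$ qudits consists of a state $\rho$, a POVM $\{E_l\}_{l\in\mathbb Z_d^n}$ and a possibly empty set of noisy gates. As in Ref. [11], layers of single-qudit unitaries are noiseless.

Two models are *equivalent* if they agree on the outcome distribution of every circuit. A quantity is *learnable* within a class of models if equivalent members of the class assign it the same value. A model is *regular* if none of the factors $\lambda^S_\Omega,\lambda^M_\Omega$ vanishes.

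Let $\Pi_\Omega$ project onto the span of the operators with pattern $\Omega\subseteq[n]$. For nonzero real numbers $g_\Omega$ with $g_\varnothing=1$, define $\mathcal D_g=\sum_\Omega g_\Omega\Pi_\Omega$ and the gauge transformation

$$\rho\mapsto\mathcal D_g(\rho),\qquad E_l\mapsto\mathcal D_g^{-1}(E_l),\qquad \widetilde{\mathcal G}\mapsto\mathcal D_g\widetilde{\mathcal G}\mathcal D_g^{-1}.\tag{3}$$

The subsystem depolarizing maps of Ref. [11] have this form.

SPAM is *incoherent* if $\rho=\sum_jc_j|j\rangle\langle j|$ and $E_l=\sum_kS_{lk}|k\rangle\langle k|$. We call it *nondegenerate* if it is regular, $S$ is invertible and no Fourier coefficient of $c$ vanishes. This holds whenever $c_0>1/2$ and all $S_{kk}>1/2$, and also for tensor products of such models.

**Proposition 1.**

*(a) A model is equivalent to a given regular model if and only if the two are related by Eq. (3).*

*(b) For $d\ge3$, a fixed list of $d^n+1$ circuits determines every nondegenerate incoherent SPAM model, among all incoherent models, exactly up to Eq. (3). No shorter list does so. For $d=2$ the optimal number is $2^n$.*

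Part (a) is the qudit counterpart of known descriptions of the qubit gauge [3–5], and we use it as a tool. Part (b) attains the counting bound noted in Ref. [11], whose first-order design has $d^n+(d-1)^n-1$ circuits.

Our circuits are the $d^n$ cyclic shifts and one more layer, which Fourier transforms the excited levels of every qudit. For two ququarts, this uses 17 circuits in place of 24. The reconstruction is in closed form, Eq. (S3).

## Application in Pauli noise characterization

From now on $d\ge3$, and $Q=|0\rangle\langle0|+|1\rangle\langle1|$. For an $n$-qubit Pauli label $a$, let $P_a$ be the corresponding product of the embedded operators $Q,X,Y,Z$. Let $O_a$ be the same product with each $Q$ replaced by $I$. For a noisy gate, define

$$R_{ba}=2^{-n}\,\mathrm{Tr}\big[O_b\,\widetilde{\mathcal G}(P_a)\big].\tag{4}$$

A gate is *leakage-free* if it maps states supported on the $n$-qubit subspace to states supported there. Its action on other inputs is unknown and unrestricted, so seepage into the subspace is allowed.

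For such a gate, $R$ is the usual Pauli transfer matrix. If the ideal gate is Clifford and maps $P_a$ to $\pm P_b$, the Pauli fidelity is $\lambda_a=\pm R_{ba}$.

Call a nonempty pattern *reachable* if it can be obtained from $[n]$ by repeating two moves:

- enlarge the set;
- pass from $\mathrm{supp}\,a$ to $\mathrm{supp}\,b$ when $R_{ba}\neq0$ for one of the leakage-free gates.

The leakage-free gates are *connected* if every nonempty pattern is reachable. Lemma S2 establishes this in two cases.

1. The gates are Clifford, have nonzero Pauli fidelities, and do not all permute the blocks of a common nontrivial partition of the qubits. CZ gates on a connected graph, applied singly or in layers, are an example.
2. Each edge of a connected graph carries an entangling two-qubit gate, Clifford or not, with sufficiently weak noise.

Our main result is the following.

**Proposition 2.** *Consider the models in which a specified set of gates is leakage-free. Suppose the true model is regular and these gates are connected. Then every equivalent model in this class arises from Eq. (3) with a single value $g_\Omega=\gamma$ for all $\Omega\ne\varnothing$.*

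*Consequently, the action of every gate on traceless operators is exactly learnable. In particular, so are all Pauli fidelities.*

The conclusion also covers any further gates in the model, even if they leak. There is no conflict with the no-go theorems for qubits [2,4], because the proof uses $Q\ne I$.

The parameter $\gamma$ is the global depolarizing gauge. It commutes with every unital channel, so even noiseless entangling gates cannot remove it [7]. Positivity, however, confines it tightly. Define

$$\alpha^S=\min_j\langle j|\rho|j\rangle,\qquad \alpha^M=\min_{k,\;l:E_l\neq0}\frac{\langle k|E_l|k\rangle}{\mathrm{Tr}E_l}.$$

**Corollary 3.** *In Proposition 2, suppose the preparation fidelity and the mean readout fidelity both exceed $2d^{-n}$. Then $\gamma>0$ and*

$$\gamma\ge1-d^n\alpha^S_{\phantom{S}}\big|_{S\to M}\;=\;1-d^n\alpha^M,\qquad \gamma^{-1}\ge1-d^n\alpha^S.\tag{5}$$

*Suppose also that, for preparation and for readout, all $n$ qudits are wrong simultaneously with probability at most $r^n$, for a fixed $r<1-1/d$. Then*

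$$|\gamma-1|=O\big([dr/(d-1)]^n\big).$$

The last hypothesis concerns the true model only. The competing models may have arbitrary correlations.

To compare with Ref. [11], take product SPAM noise. Without entangling gates, each qudit has its own gauge interval, of width about $d(\alpha^S_i+\alpha^M_i)$ for every $n$. Equation (5) leaves a single interval, of width at most about $\prod_i(d\alpha_i^S)+\prod_i(d\alpha_i^M)$.

If two specified qudits are known to be initialized independently, no ambiguity remains at all. The relation $\lambda^S_{\{i,j\}}=\lambda^S_{\{i\}}\lambda^S_{\{j\}}$ forces $\gamma=\gamma^2$, so $\gamma=1$.

We next turn Proposition 2 into an estimator. Assume that a noisy CZ is available on each edge of a connected graph, and set

$$T=Q-\tfrac{2}{d-2}(I-Q).$$

For each label $c\ne0$, a circuit $\mathcal C_c$ with fewer than $n$ CZ gates ideally maps $Z^{\otimes n}$ to $P_c$. Run its noisy version on the input $W=Z^{\otimes n}$ of Eq. (1), and follow it with a signed Pauli twirl that selects $P_c$. Without leakage, the result is exactly proportional to $P_c$. It has no weight on the extra levels, even though $\rho$ does.

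After this preparation we record three kinds of mean:

- $m_c$, from measuring $O_c$;
- $m_{c,i}$, from measuring $O_cT_i$ with $i\notin\mathrm{supp}\,c$;
- $m^{\mathcal G}$, from taking $c=a$, applying the gate of interest and measuring $O_b$.

Without leakage, $m_{c,i}/m_c=\lambda^M_{\Omega\cup\{i\}}/\lambda^M_\Omega$, where $\Omega=\mathrm{supp}\,c$.

Let $A=\mathrm{supp}\,a$ and $B=\mathrm{supp}\,b$. Grow $A$ to $A\cup B$ one qudit at a time, and let $h_A$ be the product of these ratios along the way. Define $h_B$ in the same manner. The estimator is

$$\widehat R_{ba}=\frac{m^{\mathcal G}}{m_a}\,\frac{h_B}{h_A},\tag{6}$$

with each mean replaced by an independent sample average.

Its performance depends on four quantities, each taken in the worst case over the circuits used:

- $f=\min_c|2^{-n}\mathrm{Tr}[P_c\,\widetilde{\mathcal C}_c(Z^{\otimes n})]|$ is the fidelity of the preparation circuits.
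- $s=f\min_\Omega|\lambda^S_{[n]}\lambda^M_\Omega|$ is the signal size, assumed nonzero.
- $\eta$ is the largest probability that $\widetilde{\mathcal C}_c$ takes a qubit-subspace state out of that subspace.
- $\xi$ is the total diamond-norm error of the single-qudit layers in one circuit, which we now allow to be imperfect.

**Proposition 4.** *Let $a,b\neq0$, $k=|A\triangle B|$ and $x=\eta/f+\xi/s$. Suppose $x\le1/(6k+2)$. For any gate and any $\epsilon,\delta\in(0,1/2)$, a total of*

$$O\big((k+1)^2s^{-2}\epsilon^{-2}\log(1/\delta)\big)$$

*shots suffices to estimate $R_{ba}$ within $\epsilon+(6k+4)x$, with probability at least $1-\delta$.*

*The linear dependence on leakage is optimal. For every $\eta\le1/2$, there are two equivalent two-qutrit models whose CZ gates leak with probability at most $\eta$ and whose values of $\lambda_{XZ}$ differ by at least $\eta/164$.*

No locality of the noise is assumed. When $s$ is bounded below, any one Pauli fidelity costs $O(n^2/\epsilon^2)$ shots at constant confidence.

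At a fixed error rate per qudit, $s$ generally decays exponentially in $n$. This can be avoided when $\widetilde{\mathcal G}^\dagger(O_b)$ is supported in a connected region $J\supseteq A\cup B$. The protocol can then be run on $J$ alone, and its cost depends only on the noise in that region.

## Discussion

With one extra level, the qubit identity can be measured through a traceless observable. For connected, leakage-free gates, this makes the Pauli noise fully learnable and reduces $2^n-1$ gauge parameters to at most one. With leakage, the bias vanishes with the leakage probability of the gates and has no floor set by initial populations or readout confusion. The positivity bounds of Ref. [11] remain valid and can be intersected with ours. Which is tighter depends on the device.

The main limitation is shared with Refs. [10,11]: single-qudit control must be accurate, and its error enters Proposition 4 linearly. Our estimator also has additive precision, whereas cycle benchmarking amplifies the errors it measures. Whether the newly learnable fidelities admit such amplification is open. The protocol has not been tested experimentally.

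---

# Supplemental Materials

## Theory of multi-qudit noise characterization

### Notations

Let $\mathcal L_\Omega$ be the span of the product operators with pattern $\Omega$. These spaces are orthogonal in the Hilbert–Schmidt inner product and together span all operators. Under conjugation by $U(d)^n$, each is irreducible. They are pairwise inequivalent, because $\Omega$ is the set of factors that act nontrivially.

Put $\tau_k=(d|k\rangle\langle k|-I)/(d-1)$. The SPAM factors are

$$\lambda^S_\Omega=\mathrm{Tr}\Big[\rho\bigotimes_{i\in\Omega}\tau_0\Big],\qquad
\lambda^M_\Omega=d^{-n}\sum_l\mathrm{Tr}\Big[E_l\bigotimes_{i\in\Omega}\tau_{l_i}\Big],\tag{S1}$$

with identities on the other qudits. Both equal 1 for ideal SPAM. Equation (3) multiplies them by $g_\Omega$ and $g_\Omega^{-1}$, respectively.

The preparation fidelity is $f^S=\langle0|\rho|0\rangle$, and the mean readout fidelity is $f^M=d^{-n}\sum_l\langle l|E_l|l\rangle$. Readout error probabilities are averaged uniformly over basis inputs.

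The diagonal entries of $\tau_k$ lie in $[-1,1]$, so $\lambda^S_\Omega\ge2f^S-1$ and $\lambda^M_\Omega\ge2f^M-1$. Likewise, every Fourier coefficient of $c$ has modulus at least $2c_0-1$. Together with diagonal dominance of $S$, this proves the sufficient condition for nondegeneracy stated in the main text.

### Twirling the SPAM noise

**Lemma S1.** *Let $W\in\mathcal L_A$ and $O\in\mathcal L_B$ be nonzero tensor products of Hermitian operators. One use of $\mathcal C$ between two random single-qudit layers yields a number with mean (1) and modulus at most $\|O\|_\infty$.*

*Proof.* All random choices are independent between qudits.

For preparation, first apply a uniformly random signed permutation matrix whose permutation fixes level 0. On average, it maps a single-qudit operator $Y$ to

$$\mathrm{Tr}[\tau_0Y]\,|0\rangle\langle0|+\big(\mathrm{Tr}Y-\mathrm{Tr}[\tau_0Y]\big)I/d.$$

Next, choose a vector from an eigenbasis of $W_i$ with probability $|w|/\|W_i\|_1$, where $w$ is its eigenvalue. Rotate $|0\rangle$ to that vector and record the sign of $w$.

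The sign-weighted map is $Y\mapsto\mathrm{Tr}[\tau_0Y]\,W_i/\|W_i\|_1$ for traceless $W_i$, and $Y\mapsto\mathrm{Tr}[Y]\,I/d$ for $W_i=I$. The tensor product of these maps sends any $\rho$ to $\lambda^S_AW/\|W\|_1$.

For measurement, rotate $O_i$ to $\mathrm{diag}(o_0,\dots,o_{d-1})$ and apply a uniformly random signed permutation matrix, with permutation $\pi$. On outcome $l_i$, record $o_{\pi^{-1}(l_i)}$.

In the Heisenberg picture, the weighted average sends $Y$ to the diagonal operator with entries $\mathbb E_\pi[o_{\pi^{-1}(l_i)}Y_{\pi(k)\pi(k)}]$. For traceless $O_i$, conditioning on whether $\pi(k)=l_i$ gives

$$\frac{o_kY_{l_il_i}}d-\frac{o_k(\mathrm{Tr}Y-Y_{l_il_i})}{d(d-1)}=\frac{o_k}{d}\,\mathrm{Tr}[\tau_{l_i}Y].$$

For $O_i=I$, every entry is $\mathrm{Tr}[Y]/d$. Applying the product of these maps to $E_l$ and summing over $l$ gives the effective observable $\lambda^M_BO$.

The product of all recorded numbers is therefore the required estimator. ∎

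### An exact gauge theory

**Proof of Proposition 1(a).** The map $\mathcal D_g$ is self-adjoint and commutes with every single-qudit layer. Equation (3) therefore preserves all outcome probabilities.

Conversely, let a primed model be equivalent to a regular one. For a single-qudit layer $\mathcal U$,

$$\mathrm{Tr}[E_l\,\mathcal U(\rho)]=\sum_\Omega\mathrm{Tr}\big[\Pi_\Omega(E_l)\,\mathcal U(\Pi_\Omega\rho)\big].$$

Matrix coefficients of inequivalent irreducible representations are linearly independent. Hence

$$\Pi_\Omega E'_l\otimes\Pi_\Omega\rho'=\Pi_\Omega E_l\otimes\Pi_\Omega\rho\qquad\text{for all }l,\Omega.$$

By regularity, the right side is nonzero for some $l$. Thus $\Pi_\Omega\rho'=g_\Omega\Pi_\Omega\rho$ with $g_\Omega\neq0$, and $\Pi_\Omega E'_l=g_\Omega^{-1}\Pi_\Omega E_l$ for every $l$. Hermiticity makes $g_\Omega$ real, and normalization gives $g_\varnothing=1$.

By Lemma S1, the two models also agree on $\lambda^S_A\lambda^M_B\,\Pi_B\widetilde{\mathcal G}\Pi_A$. Therefore

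$$\Pi_B\widetilde{\mathcal G}'\Pi_A=\frac{g_B}{g_A}\,\Pi_B\widetilde{\mathcal G}\Pi_A,\tag{S2}$$

which completes Eq. (3). ∎

**Proof of Proposition 1(b).** Run the shifts $|j\rangle\mapsto|j+k\rangle$ for all $k\in\mathbb Z_d^n$. Their outcome distributions are the columns of $\Gamma=SC$, where $C_{jk}=c_{j-k}$.

The eigenvalues of $C$ are the Fourier coefficients $\hat c(\chi)=\sum_jc_je^{2\pi i\chi\cdot j/d}$. By nondegeneracy, $\Gamma$ is invertible.

The last circuit applies $1\oplus\Phi$ to every qudit, where $\Phi$ is the Fourier transform on levels $1,\dots,d-1$. Its outcome distribution is $p=S\bar c$. Here $\bar c_j$ is the average of $c$ over the strings with the same support as $j$.

For $\chi_i\neq0$, the character $e^{2\pi i\chi_ij_i/d}$ equals 1 at $j_i=0$ and averages to $-1/(d-1)$ over $j_i\ne0$. These are the diagonal entries of $\tau_0$. The Fourier coefficient of $\bar c$ at $\chi$ is therefore $\lambda^S_{\mathrm{supp}\chi}$.

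The vector $q=\Gamma^{-1}p$ is computed from the data and satisfies $Cq=\bar c$. Taking Fourier transforms gives $\hat c(\chi)\hat q(\chi)=\lambda^S_{\mathrm{supp}\chi}\ne0$. Thus

$$\hat c(\chi)=\frac{\lambda^S_{\mathrm{supp}\chi}}{\hat q(\chi)},\qquad S=\Gamma C^{-1}.\tag{S3}$$

Suppose $(c',S')$ produces the same data. Then $S'C'=\Gamma$, so both factors are invertible and the same calculation applies. Consequently $\hat c'(\chi)=g_{\mathrm{supp}\chi}\,\hat c(\chi)$, where $g_\Omega=\lambda'^S_\Omega/\lambda^S_\Omega$ is nonzero because $C'$ is invertible.

This is the action of $\mathcal D_g$ on diagonal operators, and it commutes with shifts. Hence $C'=\mathcal D_gC$ and $S'=S\mathcal D_g^{-1}$, as required. For $d=2$, the last circuit is the identity and can be dropped.

For the lower bound, we make the parameter count of Ref. [11] exact. Take a nondegenerate model with all entries positive, and fix its values of $\lambda^S_\Omega$. These are independent linear conditions on $c$. The nearby models satisfying them form an open set of dimension

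$$(d^n-2^n)+d^n(d^n-1)=d^{2n}-2^n.$$

No two of these models are related by Eq. (3). A successful list of $m$ circuits therefore maps this set continuously and injectively into $\mathbb R^{m(d^n-1)}$.

By invariance of domain, $m(d^n-1)\ge d^{2n}-2^n$. This gives $m\ge d^n+1$ for $d\ge3$, and $m\ge2^n$ for $d=2$. ∎

### Leakage-free gates

**Proof of Proposition 2.** Let $\mathcal V=\mathrm{span}\{P_a\}$ be the space of operators supported on the qubit subspace. A gate is leakage-free exactly when it maps $\mathcal V$ into itself. By Proposition 1(a), an equivalent model is related to the true one by some $\mathcal D_g$.

Write $Q=\frac2dI+K$. The operator $K$ is traceless, and it is nonzero because $d\ge3$.

Let $b$ have support $B$, and expand each factor $Q$ of $P_b$ in this way. The expansion shows that $\Pi_\Omega P_b\ne0$ exactly when $\Omega\supseteq B$. Therefore

$$\mathcal D_g(P_b)\propto P_b\iff g_\Omega=g_{[n]}\ \text{ for all }\Omega\supseteq B.\tag{S4}$$

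Call a nonempty set $B$ *fixed* if the right side holds. The set $[n]$ is fixed, and so is every superset of a fixed set.

The operator $\mathcal D_g(P_b)$ lies in the space

$$\mathcal W_b=\Big(\bigotimes_{i\in B}P_{b_i}\Big)\otimes\mathrm{span}\{I,Q\}^{\otimes B^c}.$$

On one qudit, $X,Y,Z$ are orthogonal to each other and to both $I$ and $Q$. The spaces $\mathcal W_b$ for distinct labels are thus mutually orthogonal. Since $P_b\in\mathcal W_b$, it follows that

$$\mathcal D_g\Big(\sum_by_bP_b\Big)\in\mathcal V\ \Longrightarrow\ \mathcal D_g(P_b)\propto P_b\ \text{ whenever }y_b\ne0.\tag{S5}$$

Now suppose $\mathrm{supp}\,a$ is fixed, so that $\mathcal D_g^{-1}(P_a)=P_a/g_{[n]}$. For a leakage-free gate of the true model,

$$\widetilde{\mathcal G}'(P_a)=\frac1{g_{[n]}}\,\mathcal D_g\Big(\sum_bR_{ba}P_b\Big).$$

The left side lies in $\mathcal V$, because $\widetilde{\mathcal G}'$ is also leakage-free. Trace preservation gives $R_{0a}=0$. By Eqs. (S4) and (S5), $\mathrm{supp}\,b$ is fixed whenever $R_{ba}\neq0$.

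Every reachable pattern is therefore fixed. Connectivity gives $g_\Omega=g_{[n]}=:\gamma$ for all nonempty $\Omega$.

Finally, $\mathcal D_g$ now multiplies every traceless operator by $\gamma$. Channels map traceless operators to traceless operators. Hence $\mathcal D_g\widetilde{\mathcal G}\mathcal D_g^{-1}$ and $\widetilde{\mathcal G}$ agree on them, for every gate. ∎

**Proof of Corollary 3.** The equivalent model has

$$\rho'=\gamma\rho+(1-\gamma)\frac I{d^n},\qquad E'_l=\gamma^{-1}E_l+(1-\gamma^{-1})\,\mathrm{Tr}[E_l]\frac I{d^n}.$$

The quantities $f^S-d^{-n}$ and $f^M-d^{-n}$ are thus multiplied by $\gamma$ and $\gamma^{-1}$. If $\gamma<0$, one of these multipliers is at most $-1$, and the corresponding fidelity becomes negative. So $\gamma>0$.

Nonnegativity of the diagonal entries of $E'_l$ gives $\gamma\ge1-d^n\alpha^M$. Nonnegativity of those of $\rho'$ gives $\gamma^{-1}\ge1-d^n\alpha^S$.

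Exactly $(d-1)^n$ strings differ from a given string in every position. The probability that all qudits are wrong is therefore at least $(d-1)^n\alpha^S$ for preparation. For readout it is at least $(d-1)^n\alpha^M$, using $\sum_l\mathrm{Tr}E_l=d^n$. Both $d^n\alpha^S$ and $d^n\alpha^M$ are then at most $[dr/(d-1)]^n$. ∎

### Connected gate sets

Identify Pauli labels with $\mathbb F_2^{2n}$, and let $\mathsf P_A$ be the subspace of labels supported in $A$. A Clifford gate *permutes a partition* if it maps $\mathsf P_A$, for each block $A$, onto $\mathsf P_{A'}$ for some block $A'$. A two-qubit unitary is *entangling* if it is neither a product nor a product times SWAP.

**Lemma S2.** *A set of leakage-free gates is connected in each of the following cases.*

*(i) The ideal gates are Clifford, all Pauli fidelities are nonzero, and no partition with at least two blocks is permuted by all the gates.*

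*(ii) The ideal gates are entangling two-qubit unitaries on the edges of a connected graph, and their nonzero transfer matrix entries remain nonzero under the noise.*

*Proof of (i).* Suppose some nonempty pattern is unreachable. Let $m$ be the largest size of such a pattern, so that $1\le m<n$. Let $\mathcal K$ be the family of unreachable patterns of size $m$.

Each ideal gate $\mathcal G$ permutes the labels and maps those with reachable support to labels of the same kind. It therefore also preserves the remaining labels.

Take $A\in\mathcal K$. No subset of $A$ is reachable. Hence $\mathcal G(\mathsf P_A)$ is a $2m$-dimensional binary space in which every label has weight at most $m$. We determine this space by an argument familiar from anticode bounds (compare Ref. [14]).

Each qubit supplies two coordinate functionals on $\mathcal G(\mathsf P_A)$, and together they span its dual. Choose any basis from among them. Some label takes the value 1 on the whole basis, so the basis involves at most $m$ qubits. It must then consist of both coordinates of exactly $m$ qubits, forming a set $A'$.

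If a coordinate outside $A'$ were nonzero on the space, exchanging it into the basis would give a basis involving $m+1$ qubits. This is impossible. Thus $\mathcal G(\mathsf P_A)=\mathsf P_{A'}$, and $A'\in\mathcal K$.

Each gate therefore permutes the spaces $\mathsf P_A$ with $A\in\mathcal K$. It also respects intersections and symplectic complements, and

$$\mathsf P_A\cap\mathsf P_B=\mathsf P_{A\cap B},\qquad \mathsf P_A^\perp=\mathsf P_{A^c}.$$

So every gate permutes the atoms of the Boolean algebra generated by $\mathcal K$. There are at least two atoms because $1\le m<n$. This contradicts the hypothesis.

CZ gates on a connected graph satisfy the hypothesis. They fix every $Z_i$, so each block would have to map to itself. They send $X_i$ to $X_iZ_j$, so neighbors would have to share a block.

*Proof of (ii).* Every two-qubit unitary equals

$$U=e^{i(\theta_1XX+\theta_2YY+\theta_3ZZ)/2}$$

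up to single-qubit unitaries on both sides [15], and those preserve supports.

The weight-two terms of $U^\dagger(Z\otimes I)U$ have coefficients $\pm\sin\theta_1\cos\theta_2$ and $\pm\cos\theta_1\sin\theta_2$. Cyclic permutations give the corresponding terms for $X$ and $Y$. If all six coefficients vanish, then either all the sines vanish or all the cosines vanish. In those cases $U$ is a product or a product times SWAP.

An entangling gate on $\{i,j\}$ thus has a transition $\{i,j\}\to\{i\}$. Since $U$ commutes with SWAP, it also has a transition $\{i,j\}\to\{j\}$. Either endpoint can therefore be deleted from a pattern containing both.

Deleting leaves of a spanning tree takes $[n]$ to any singleton. Enlarging then gives every nonempty pattern. ∎

### Analysis of the estimator

**Proof of Proposition 4.**

*Preparation circuits.* Choose a spanning forest whose roots are the qudits in $\mathrm{supp}\,c$. For a non-root leaf $i$ with parent $j$, rotate the current Pauli to $Z_iX_j$ on that pair and apply CZ. This removes $i$ from the support. Repeat until only the roots remain, and finish with single-qubit Cliffords. This defines $\mathcal C_c$. Put

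$$f_c=2^{-n}\,\mathrm{Tr}\big[P_c\,\widetilde{\mathcal C}_c(Z^{\otimes n})\big].$$

*The signed twirl.* On each qudit apply $(\pm\sigma)\oplus I_{d-2}$, with a uniformly random sign and a uniformly random qubit Pauli $\sigma$. Multiply the output of the experiment by $+1$ or $-1$ according to whether $\sigma$ commutes or anticommutes with $P_{c_i}$. Let $\mathcal T_c$ be the resulting weighted map. It does not increase the trace norm.

The random signs remove coherences between $Q$ and $I-Q$ on each qudit. On $\mathcal V$, character orthogonality makes $\mathcal T_c$ the projection onto $P_c$ [13].

The input $Z^{\otimes n}/2^n$ is a signed mixture of qubit-subspace states, each of which leaks with probability at most $\eta$. Hence

$$\mathcal T_c\,\widetilde{\mathcal C}_c(Z^{\otimes n}/2^n)=f_cP_c/2^n+\Delta_c,\qquad\|\Delta_c\|_1\le\eta.\tag{S6}$$

Here $f_c$ and $\eta$ refer to circuits with ideal single-qudit layers. Imperfect layers shift the mean for an observable $O$ by at most $\|O\|_\infty\xi$.

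*Bias.* We have $\mathrm{Tr}\,T=0$, $TQ=Q$ and $\|T\|_\infty\le2$. With $\Omega=\mathrm{supp}\,c$, Lemma S1 and Eq. (S6) give

$$\begin{aligned}
m_c&=\lambda^S_{[n]}\lambda^M_\Omega f_c\,(1+\theta), &&|\theta|\le x,\\
m_{c,i}&=\lambda^S_{[n]}\lambda^M_{\Omega\cup\{i\}}f_c\,(1+\theta'), &&|\theta'|\le2x,\\
m^{\mathcal G}&=\lambda^S_{[n]}\lambda^M_Bf_a\,(R_{ba}+\theta''), &&|\theta''|\le x.
\end{aligned}\tag{S7}$$

The two chains in Eq. (6) have $k$ steps in total. All SPAM factors and all $f_c$ cancel. With exact means, Eq. (6) therefore equals $(R_{ba}+\theta'')\Theta$.

Here $\Theta$ is a product of $2k+1$ factors $(1+\theta_j)^{\pm1}$, with

$$\sum_j|\theta_j|\le y:=(3k+1)x\le\tfrac12.$$

Thus $1-y\le\Theta\le(1-y)^{-1}$, which gives $|\Theta-1|\le2y$ and $\Theta\le2$. Since $|R_{ba}|\le1$, the bias is at most $2y+2x=(6k+4)x$.

*Statistical error.* Use $N$ independent shots for each of the $2k+2$ means. Every mean other than $m^{\mathcal G}$ has modulus at least $s/2$, and each shot is bounded by 2. Its sample average thus has relative variance at most $v=16/(Ns^2)$.

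Apart from $m^{\mathcal G}$, the numerator and denominator of Eq. (6) are each a product of at most $k+1$ independent unbiased averages. Each product has relative variance at most

$$(1+v)^{k+1}-1\le2(k+1)v,\qquad\text{provided }(k+1)v\le1.$$

The average for $m^{\mathcal G}$, divided by $\lambda^S_{[n]}\lambda^M_Bf_a$, has variance at most $1/(Ns^2)$ and mean of modulus at most $3/2$.

By Chebyshev's inequality, $N=O((k+1)s^{-2}\epsilon^{-2})$ makes the statistical error at most $\epsilon$ with probability at least $3/4$. Taking the median of $O(\log(1/\delta))$ repetitions gives the stated bound.

*Restriction to a region.* Suppose $\widetilde{\mathcal G}^\dagger(O_b)$ is supported in a connected region $J\supseteq A\cup B$. Take $W=Z^{\otimes J}\otimes I$ and use only edges inside $J$. All effective observables act within $J$, so only the reduced operator on $J$ enters Eq. (S7). The proof goes through with $J$ in place of $[n]$. The quantities $f$ and $\eta$ then refer to the channel induced on $J$ when the other qudits start maximally mixed.

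*Optimality in $\eta$.* Let $\mathcal U$ be the two-qutrit unitary channel that flips the sign of $|11\rangle$. Let $\mathcal R$ completely depolarize both qutrits, and let $\mathcal R_2$ completely depolarize the second. Set

$$\widetilde{\mathcal G}=(1-\eta)\,\mathcal U+\eta\mathcal R,\qquad \mathcal D=(1-p)\,\mathrm{id}+p\mathcal R_2,\qquad p=\eta/82.$$

The first model has this gate, ideal preparation and the POVM $\{\mathcal D(|l\rangle\langle l|)\}$. Applying the gauge $\mathcal D$ gives a second model with state $\mathcal D(|00\rangle\langle00|)$, ideal readout and the trace-preserving map

$$\widetilde{\mathcal G}'=\frac{1-\eta}{1-p}\big(\mathcal D\,\mathcal U-p\,\mathcal D\,\mathcal U\mathcal R_2\big)+\eta\mathcal R.$$

The unnormalized Choi matrix of any two-qutrit channel is at most $9I$, and that of $\mathcal R$ is $I/9$. Since $81p/(1-p)\le\eta$, the map $\widetilde{\mathcal G}'$ is completely positive.

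The gate $\widetilde{\mathcal G}$ leaks with probability $5\eta/9$. Also

$$\|\widetilde{\mathcal G}'-\widetilde{\mathcal G}\|_\diamond\le2p+\frac{2p}{1-p}\le5p,$$

so $\widetilde{\mathcal G}'$ leaks with probability at most $5\eta/9+5p\le\eta$.

Finally, $\lambda_{XZ}=1-\eta$, and Eq. (S2) gives $\lambda'_{XZ}=(1-\eta)/(1-p)$. For $\eta\le1/2$, these differ by at least $(1-\eta)p\ge\eta/164$. ∎
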